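\documentclass[aps,prd,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Regular bounce and critical mass of a charged dust cloud in the Lovelock gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the spherical collapse of weakly charged dust in the Gauss-Bonnet and Lovelock gravity with non-negative couplings. Contrary to the Einstein case and to an earlier claim, a charged center bounces at finite density and the shells near it do not cross. For marginally bound clouds of uniform specific charge we find the exact critical mass. Above it shell crossing is inevitable, and below it there are clouds which are regular for all time. An open set of initial data forms a black hole and re-expands into another asymptotically flat region with no singularity in the matter. For general profiles we bound the size of a cloud which can bounce without shell crossing.
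\end{abstract}
\maketitle

\section{Introduction}

Whether collapsing matter must end in a singularity is an old question of general relativity (GR). The singularity theorems \cite{HE} predict incomplete geodesics once trapped surfaces form, but they do not say that the matter itself is crushed. Electric charge offers the simplest test. The surface of a charged body can bounce inside the inner Reissner-Nordstr\"om horizon and emerge in another asymptotically flat region \cite{Novikov,CI}, and one may ask whether a whole ball of charged dust \cite{Vickers} can follow it.

In GR the answer is negative for weakly charged dust, whose charge density is smaller than its mass density. Ori showed that the shells near a regular center cross before they bounce \cite{Ori90,Ori91}. Krasi\'nski and Bolejko examined the borderline case in which the two densities become equal at the center \cite{KB06}. They later found that it has a point singularity at the center and a region of negative energy density \cite{KB07}.

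Since the bounce takes place at high curvature, it is natural to include corrections to GR. The Lovelock theory \cite{Lovelock} does so while keeping second order field equations. Neutral dust still collapses to a singularity in this theory \cite{Maeda,OSJ11}, and the softening of gravity near the center tends to make the singularity locally naked \cite{GGK}. Charged thin shells were studied in Ref.~\cite{DGL}. Homogeneous neutral balls bounce in theories with an infinite tower of curvature terms \cite{Bueno}, while shell crossings remain an obstacle for inhomogeneous dust in effective bouncing models \cite{FGR}.

The closest work to ours is by Ohashi, Shiromizu and Jhingan \cite{OSJ}. They derived the equations for charged dust in the Lovelock gravity and extended Ori's method to them. For marginally bound clouds satisfying two extra conditions, they concluded that weakly charged shells near the center inevitably cross, just as in GR. They left open the removal of a technical condition on the charge profile, and the existence of data which avoid shell crossing.

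In this paper we address both questions for non-negative Lovelock couplings, and find that the conclusion has to be reversed near the center. We show the following.
\begin{enumerate}
\item For all regular data with nonzero central charge density, the shells near the center bounce without crossing. The two conditions of Ref.~\cite{OSJ} cannot hold together there.
\item For marginally bound clouds with any uniform weak specific charge, a bounce without shell crossing is possible if and only if the mass is below the critical value in Eq.~(\ref{Nc}).
\item An open set of weakly charged data forms a black hole and passes through it, and the matter stays regular forever.
\item For arbitrary weak charge profiles and energy profiles, a bounce without shell crossing requires the cloud to contract to a size set by the couplings.
\end{enumerate}

Sections II and III describe the exterior and the interior. The motion of the shells is analyzed in Sec.~IV and their crossing in Sec.~V. Section VI contains a summary. The junction conditions and the reconstruction of the spacetime from the shell equations are in the appendices. We set $G=c=1$.

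\section{Lovelock gravity: the exterior geometry}

We work in $D=n+2$ dimensions with the conventions of Ref.~\cite{OSJ}. The Lagrangian is
\begin{equation}
\mathcal L=\sum_{m=1}^k\frac{a_m}{2^m m}\,
\delta^{\nu_1\dots\nu_{2m}}_{\mu_1\dots\mu_{2m}}
R_{\nu_1\nu_2}{}^{\mu_1\mu_2}\cdots R_{\nu_{2m-1}\nu_{2m}}{}^{\mu_{2m-1}\mu_{2m}},\qquad a_1=1 .
\end{equation}
In spherical symmetry the couplings enter through the polynomial
\begin{equation}
P(\psi)=\sum_{m=1}^k c_m\psi^m,\qquad c_1=1,\qquad c_m=\frac{a_m}{m}\prod_{i=1}^{2m-2}(n-i).
\end{equation}
The Einstein gravity has $P=\psi$, and the Gauss-Bonnet gravity has $P=\psi+\alpha\psi^2$. Except when we compare with the Einstein case, we assume
\begin{equation}
c_m\ge0,\qquad c_k>0,\qquad 2\le k\le (n+1)/2 . \label{couplings}
\end{equation}
In particular $n\geq3$. We stay on the GR branch, which is the largest interval containing $\psi=0$ on which $P_\psi\equiv dP/d\psi>0$. We also define
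\begin{equation}
p=\frac{P}{\psi},\qquad q=\frac{(n+1)p-2P_\psi}{n-1}=\sum_{m=1}^k\frac{n+1-2m}{n-1}\,c_m\psi^{m-1}.
\end{equation}
For $\psi>0$ we have $1\le q<p<P_\psi$, and both $p$ and $P_\psi$ increase from $1$ to infinity.

The static electro-vacuum solution is \cite{Wiltshire,GG}
\begin{equation}
ds^2=-f\,dT^2+\frac{dR^2}{f}+R^2d\Omega_n^2,\qquad f=1-R^2\psi, \label{ext}
\end{equation}
where $\psi$ is determined by
\begin{equation}
P(\psi)=\frac{F}{R^{n+1}}-\frac{e^2}{R^{2n}} . \label{Peq}
\end{equation}
The constants $F$ and $e$ are proportional to the mass and the charge. Since $P$ is increasing, $f$ has the sign of
\begin{equation}
R^{n+1}\left[P(R^{-2})-P(\psi)\right]=\sum_{m=1}^k c_mR^{n+1-2m}+\frac{e^2}{R^{n-1}}-F .
\end{equation}
For $e\neq0$ this is a strictly convex function of $\ln R$ which diverges at both ends. Hence, if $f$ is negative somewhere, there are exactly two horizons $R_-<R_+$, both non-degenerate.

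\section{Basic equations: the interior geometry}

\subsection{Field equations}

In comoving coordinates the metric of the cloud is
\begin{equation}
ds^2=-A^2dt^2+B^2dr^2+R^2d\Omega_n^2 .
\end{equation}
A prime denotes $\partial_r$ at fixed $t$, and the subscript $\tau$ denotes the proper time derivative $A^{-1}\partial_t$. We put
\begin{equation}
v=R_\tau,\qquad u=\frac{R'}{B},\qquad \psi=\frac{1+v^2-u^2}{R^2},\qquad X=R^{n-1}.
\end{equation}
Let $\varepsilon$ and $\sigma$ be the densities of mass and charge. We take the basic equations from Sec.~III of Ref.~\cite{OSJ}, rescaling the enclosed charge $Q$ used there to $e=\sqrt{n/(2n-2)}\,Q$. The conservation laws and the Maxwell equations show that the enclosed rest mass $N$ and the charge $e$ depend only on $r$, with
\begin{equation}
8\pi\varepsilon=\frac{nN'}{BR^n},\qquad
s(r)\equiv\frac{e'}{N'}=\sqrt{\frac{n}{2(n-1)}}\,\frac{\sigma}{\varepsilon},\qquad
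\frac{A'}{AB}=\frac{(n-1)w}{R^n},\qquad w\equiv es . \label{matter}
\end{equation}
We call $s$ the specific charge. The dust is weakly charged if $|s|<1$. The gravitational equations, Eqs.~(25)--(27) of Ref.~\cite{OSJ}, are equivalent to
\begin{align}
v'&=uB_\tau, \label{Etr}\\
2RP_\psi\left(v_\tau-\frac{uA'}{AB}\right)&=(n-1)\left(\frac{e^2}{X^2}-qR^2\psi\right), \label{Err}\\
P_\psi\left(vB_\tau-v_\tau B-u'+\frac{uA'}{A}\right)&=\frac{N'}{X}. \label{Ett}
\end{align}
The last one is the difference of the $tt$ and $rr$ components. The first integrals found in Ref.~\cite{OSJ} are Eq.~(\ref{Peq}), now with functions $F(r)$ and $e(r)$, and
\begin{equation}
u=W(r)-\frac{w}{X},\qquad F'=2WN' . \label{ueq}
\end{equation}
The cloud is marginally bound if $W=1$.

Through Eqs.~(\ref{Peq}) and (\ref{ueq}) we regard $\psi$ and $u$ as functions of $(R,r)$. Then $A'/(AB)=u_R$, and Eqs.~(\ref{Err}) and (\ref{Ett}) give
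\begin{align}
v^2&=V\equiv R^2\psi-1+u^2,\qquad v_\tau=\tfrac12V_R, \label{Veq}\\
vB_\tau-v_\tau B&=K\equiv W'+\frac1X\left(\frac{N'}{P_\psi}-w'\right). \label{Keq}
\end{align}
Equation (\ref{Keq}) is the proper time form of the equation obtained in mass-area coordinates in Refs.~\cite{Ori90,OSJ}. This form stays regular at the bounce. By Eq.~(\ref{matter}), a shell-crossing singularity is a zero of $B$. A point with $R'=u=0$ and $B>0$ is regular.

\subsection{Evolution along the shells}

Using the proper time of each shell as a coordinate, we write
\begin{equation}
ds^2=-(d\tau-\beta\,dr)^2+B^2dr^2+R^2d\Omega_n^2 . \label{taumetric}
\end{equation}
Each shell then obeys its own ordinary differential equations,
\begin{equation}
R_{\tau\tau}=\tfrac12V_R,\qquad B_{\tau\tau}=\tfrac12V_{RR}B+K_R,\qquad \beta_\tau=u_RB . \label{ODE}
\end{equation}
The second follows by differentiating Eq.~(\ref{Keq}). The constraints are $v^2=V$, Eq.~(\ref{Keq}), and
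\begin{equation}
R_r+\beta v=uB,\qquad v_r+\beta v_\tau=uB_\tau, \label{constr}
\end{equation}
where the subscript $r$ denotes the derivative at fixed $\tau$. In Appendix B we show the converse. If the constraints hold at $\tau=0$, the solution of Eq.~(\ref{ODE}) solves all the field equations as long as $B>0$.

Our statements about individual shells refer to this single-stream solution. Any regular part $r\le r_1$ of it is a cloud in its own right, because it can be joined to the exterior (\ref{ext}) (Appendix A).

We call initial data on $0\le r\le r_0$ \emph{regular} if $R=r$, $\beta=0$ and
\begin{equation}
N=r^{n+1}\hat N,\qquad W=1+r^2b,\qquad \varepsilon>0,\qquad u>0,\qquad v/r<0 ,
\end{equation}
where the free functions $\hat N$, $b$ and $s$ are smooth in $r^2$. The constraints fix $v$, $B$ and $B_\tau$. As for $N$, a hat on $F$, $e$ or $w$ means division by $r^{n+1}$, and these quotients are also smooth in $r^2$. We write $s_c=s(0)$.

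\section{Analysis of shell motion}

\subsection{Motion of the center}

Put $R=r\chi$. Equation (\ref{Veq}) becomes $\chi_\tau^2=U$ and $\chi_{\tau\tau}=U_\chi/2$, with
\begin{equation}
U=\chi^2\psi+2\left(b-\frac{\hat w}{\chi^{n-1}}\right)+r^2\left(b-\frac{\hat w}{\chi^{n-1}}\right)^2,\qquad
P(\psi)=\frac{\hat F}{\chi^{n+1}}-\frac{r^2\hat e^2}{\chi^{2n}} . \label{U}
\end{equation}
The function $U$ is smooth in $(\chi,r^2)$. At $r=0$ we have $\hat F=2\hat N$ and $\hat w=s_c^2\hat N$, so that
\begin{equation}
U_0(\chi)\equiv U|_{r=0}=2b(0)+\frac{2\hat N(0)}{\chi^{n-1}}\left(\frac1p-s_c^2\right),\qquad
\frac{dU_0}{d\chi}=\frac{(n-1)\chi\psi}{P_\psi}\left(s_c^2\,pP_\psi-q\right). \label{U0}
\end{equation}

In the Einstein gravity $p=q=P_\psi=1$. For $|s_c|<1$ the speed $|\chi_\tau|$ then grows as $\chi$ decreases, and the center reaches $\chi=0$ in finite time. The same happens in the Lovelock gravity if $s_c=0$.

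Now assume Eq.~(\ref{couplings}) and $s_c\ne0$. As $\chi\to0$ we have $\psi\to\infty$ and $p\to\infty$, and therefore $U_0\to-\infty$. The gravitational term is reduced by the factor $1/p$, while the Coulomb term is not.

Since $\ln P$ is convex in $\ln\psi$, the ratio $P_\psi/p$ increases with $\psi$, and $q/p$ decreases. Thus $pP_\psi/q$ is strictly increasing in $\psi$. It follows that $dU_0/d\chi$ is positive for small $\chi$ and has at most one zero, beyond which it is negative. Because $U_0(1)>0$, the function $U_0$ has exactly one zero $\chi_b$ in $(0,1)$, and this zero is simple.

Hence the center bounces at $\chi=\chi_b>0$ after a finite proper time. As $U_0$ is bounded above, $\chi(\tau,0)$ exists for all $\tau$. If $b(0)\ge0$, then $U_0(\infty)\geq0$ implies $U_0>0$ for all $\chi>\chi_b$, and $\chi(\tau,0)\to\infty$ after the bounce.

\subsection{Marginally bound clouds of uniform specific charge}

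Next we take $W=1$ and a constant $s$ with $0<|s|<1$. The initial density profile is arbitrary. Here $F=2N$ and $e=sN$, so that
\begin{equation}
u=1-\frac{s^2N}{X},\qquad P(\psi)=\frac{N(1+u)}{R^{n+1}}=\frac{1-u^2}{s^2R^2},\qquad
R\,\frac{\partial P}{\partial R}=-\frac{2N(1+nu)}{R^{n+1}} . \label{uniform}
\end{equation}
The equation of motion reduces to
\begin{equation}
V=R^2h(\psi),\qquad h(\psi)\equiv\psi-s^2P(\psi).
\end{equation}
Let $\psi_s$ be the unique positive solution of
\begin{equation}
s^2p(\psi_s)=1 . \label{psis}
\end{equation}
Then $h>0$ on $(0,\psi_s)$. Both endpoints are simple zeros, since $h_\psi(0)=1-s^2$ and $h_\psi(\psi_s)=1-P_\psi/p<0$.

A shell starts with $u>0$ and $0<\psi<\psi_s$. By Eq.~(\ref{uniform}), $\psi$ grows with decreasing $R$ until $u=-1/n$, and then falls to zero at $u=-1$. At the maximum we have $X=ns^2N/(n+1)$ and $s^2P=(1-n^{-2})/R^2$. This exceeds $s^2P(\psi_s)=\psi_s$ exactly when $N$ is smaller than
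\begin{equation}
N_c(s)=\frac{n+1}{n\,s^2}\left(\frac{n^2-1}{n^2\,\psi_s}\right)^{(n-1)/2}. \label{Nc}
\end{equation}

There are therefore three kinds of shells. A shell with $N<N_c$ bounces at $\psi=\psi_s$ and has $u>-1/n$ at all times. A shell with $N=N_c$ approaches a double zero of $V$ and never bounces. A shell with $N>N_c$ passes the maximum of $\psi$, and its turning point is at $\psi=0$, $u=-1$.

\section{Shell-crossing}

\subsection{Two criteria}

At a bounce $v=0$ and $v_\tau>0$, so Eq.~(\ref{Keq}) gives
\begin{equation}
B=-K/v_\tau\qquad\text{at the bounce}. \label{crit}
\end{equation}
If $K>0$ at the turning point, $B$ must vanish before the shell gets there. We say that a shell \emph{bounces regularly} if it reaches its turning point and $B>0$ up to and including that moment. This requires $K<0$ at the turning point.

The second criterion controls late times. Suppose that on $0\le r\le r_1$
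\begin{equation}
W'\ge0,\qquad w'\le\lambda N',\qquad 0<\lambda<1 . \label{escape}
\end{equation}
Then $b\ge0$, $\hat F\ge2\hat N$ and $\hat w\le\lambda\hat N$, and hence
\begin{equation}
U\ge\frac{\chi^{n+1}\psi-2\lambda\hat N}{\chi^{n-1}},\qquad K\ge\frac{N'}{X}\left(\frac1{P_\psi}-\lambda\right).
\end{equation}
As $\chi\to\infty$ we have $\chi^{n+1}\psi\to\hat F$ and $P_\psi\to1$, uniformly in $r$. So there is a $\chi_1$ such that $U$ is positive and bounded, and $K\ge0$, for $\chi\ge\chi_1$. It depends only on $\lambda$ and on bounds for $\hat N$, $1/\hat N$, $\hat F$ and $\hat e$. Equation (\ref{Keq}) reads $(B/v)_\tau=K/v^2$. Therefore a shell which has $\chi\ge\chi_1$, $v>0$ and $B>0$ at one moment expands forever with $B>0$.

\subsection{Einstein case}

For $P=\psi$ we have $V=W^2-1+(F-2Ww)/X-(1-s^2)e^2/X^2$. If $0<|s_c|<1$, the shells near the center have their turning points at $X\simeq s_c^2N/2$. There $N'/X$ is of order $1/r$, whereas $W'=O(r)$ and $w'/N'=s_c^2+O(r^2)$. Thus $K>0$ and the shells cross. This is the known result \cite{Ori91,OSJ}.

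\subsection{Gauss-Bonnet/Lovelock case: shells near the center}

Consider any regular data with $s_c\neq0$. The coefficients $V_{RR}=U_{\chi\chi}$, $K_R$ and $u_R/r$ in Eq.~(\ref{ODE}) are smooth in $(\chi,r^2)$. By Sec.~IV\,A the solution at $r=0$ exists for all $\tau$ and satisfies $\chi\geq\chi_b$.

Fix any time $\tau_1$ after the central bounce. Solutions of ordinary differential equations depend smoothly on parameters. So $\chi$, $B$ and $\beta/r$ are smooth in $(\tau,r^2)$ for $0\le\tau\le\tau_1$ and small $r$, and all these shells bounce before $\tau_1$. The first of Eqs.~(\ref{constr}) gives
\begin{equation}
B=\chi+O(r^2),
\end{equation}
which is positive for small $r$. In Cartesian coordinates with $r=|\mathbf x|$, the metric is
\begin{equation}
ds^2=-\left(d\tau-\frac{\beta}{r}\,\mathbf x\cdot d\mathbf x\right)^2+\chi^2d\mathbf x^2+\frac{B^2-\chi^2}{r^2}(\mathbf x\cdot d\mathbf x)^2 . \label{cart}
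\end{equation}
It is smooth at the center, and so are the density and the electric field.

Suppose also that $|s_c|<1$ and $W'\ge0$ near $r=0$. Then Eq.~(\ref{escape}) holds there, and we can choose $\tau_1$ with $\chi(\tau_1,0)>\chi_1$. The second criterion now applies to all nearby shells.

In summary, \emph{for all regular data with $s_c\ne0$, a neighborhood of the center passes smoothly through a bounce without shell crossing. If $|s_c|<1$ and $W'\ge0$ near the center, in particular if $W=1$, a fixed neighborhood is regular for all future time.} No condition on the charge profile is needed.

Let us compare this with Ref.~\cite{OSJ}. For $W=1$, the hypotheses made there are Eq.~(51) of that paper and Eq.~(83), or Eq.~(80) in the Gauss-Bonnet case. In our notation they are
\begin{equation}
0\le\frac{e'}{e}\le\frac{N'}{N},\qquad s^2\max_{R_*\le R\le r}P_\psi<1,\qquad\text{where}\quad R_*^{n-1}=\frac{2n\,e^2}{(n+1)F}.
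\end{equation}
The first makes $|e|/N$ non-increasing, so it forces $s_c\ne0$ if it holds near the center. Then $R_*\to0$ as $r\to0$, while $R_*^2P(\psi(R_*))$ tends to a positive constant. Hence $P_\psi(\psi(R_*))\to\infty$, and the second hypothesis fails on all sufficiently central shells, however small $|s_c|$ is. For the couplings (\ref{couplings}), the argument of Ref.~\cite{OSJ} can apply only away from the center.

\subsection{The critical mass}

We return to the clouds of Sec.~IV\,B, for which $K=N'h_\psi/(XP_\psi)$. A shell with $N>N_c$ turns at $\psi=0$, where $K=N'(1-s^2)/X>0$. By Eq.~(\ref{crit}) it meets a shell crossing first.

For $N<N_c$ we can integrate Eq.~(\ref{Keq}) through the bounce. We measure $\tau$ from the bounce and define $H$, $g$ and $j$ by
\begin{equation}
H=\frac vR,\qquad g=\frac1{1+nu},\qquad B=\frac{N'}{N}\,R\,j .
\end{equation}
From $H^2=h(\psi)$ and Eq.~(\ref{uniform}) we find
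\begin{equation}
H_\tau=-\frac{Nh_\psi}{gR^{n+1}P_\psi},\qquad g_\tau=-n(n-1)(1-u)g^2H .
\end{equation}
Thus $K=-(N'/N)R^2gH_\tau$, and Eq.~(\ref{Keq}) becomes $Hj_\tau-H_\tau j=-gH_\tau$. Its general smooth solution is
\begin{equation}
j=g+H\,(I+\gamma),\qquad I(\tau)=n(n-1)\int_0^\tau(1-u)g^2\,d\tau . \label{jsol}
\end{equation}
Indeed $g_\tau+HI_\tau=0$, so that $j_\tau=H_\tau(I+\gamma)$. The constant $\gamma(r)$ is fixed by the initial density through $8\pi\varepsilon=nN/(jR^{n+1})$.

The function $g$ is even in $\tau$ and exceeds $1/(n+1)$. The functions $H$ and $I$ are odd and have the sign of $\tau$. Hence the shell is free of crossings for all $-\infty<\tau<\infty$ if and only if
\begin{equation}
|\gamma|<\Gamma\equiv\min_{\tau>0}\left(\frac gH+I\right). \label{gamma}
\end{equation}
This window is never empty, because $\Gamma\ge(n+1)^{-1}(\max_{[0,\psi_s]}h)^{-1/2}$.

We now build a complete cloud with $\gamma=0$. Put $L=\psi_s^{-1/2}$, and label the shells by an angle $\vartheta$ in place of $r$, with
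\begin{equation}
s^2N=(1-\cos\vartheta)(L\sin\vartheta)^{n-1},\qquad \frac{N'}{N}=\frac{1+n\cos\vartheta}{\sin\vartheta}.
\end{equation}
The mass $N$ increases from $0$ to $N_c$ as $\vartheta$ runs from $0$ to $\vartheta_c=\arccos(-1/n)$. Any total mass $N_0<N_c$ thus corresponds to some $\vartheta_0<\vartheta_c$. On $\tau=0$, $0\le\vartheta\le\vartheta_0$, we prescribe
\begin{equation}
R=L\sin\vartheta,\qquad B=L,\qquad v=B_\tau=\beta=0 . \label{cap}
\end{equation}
These data have $u=\cos\vartheta$, $\psi=\psi_s$, $j=g$ and $j_\tau=0$. They satisfy all four constraints, and $\gamma=0$.

The solution exists for all $\tau$ and has $j\ge g>0$. It is smooth at the center by Eq.~(\ref{cart}), because $N/\vartheta^{n+1}$ and $\chi=R/\vartheta$ are smooth, even in $\vartheta$ and positive. Its density obeys
\begin{equation}
0<8\pi\varepsilon\le nP(\psi)\,\frac{1+nu}{1+u}\le\frac{n(n+1)}{2}P(\psi_s). \label{density}
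\end{equation}

This cloud evolves from regular data in the sense of Sec.~III\,B. To see this, note that $\chi^{n-1}\chi_\tau^2\to(1-s^2)\hat F$ as $\chi\to\infty$. Hence $H=O(1/|\tau|)$ at large $|\tau|$, uniformly in $\vartheta$. Also $I=O(|\tau|)$, so $j$ is bounded, and so is $\beta_\tau=(n-1)(1-u)jN'/N$. The slices orthogonal to the flow solve $d\tau/d\vartheta=\beta$. Since $|\beta|\le\text{const}\times|\tau|$, they extend across the whole cloud and recede uniformly to $\tau=-\infty$. On an early slice the cloud is dilute and untrapped, with $v<0$ and $u$ close to $1$. There we may relabel the shells by $r=R$.

In summary, \emph{let $W=1$ and let $s$ be constant with $0<|s|<1$. Every shell with $N>N_c$ meets a shell crossing before it bounces, whatever the density profile. For every total mass $N_0<N_c$ there is a cloud which contracts from infinity, bounces and re-expands, and is smooth with bounded density for all time.} At $N_0=N_c$ the surface does not bounce.

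The critical mass has a simple meaning. The slice (\ref{cap}) is a cap of a round sphere, so its total energy density is uniform. Indeed, on this slice the dust and the electric field contribute
\begin{equation}
8\pi\varepsilon+\frac{n(n-1)e^2}{2R^{2n}}=nP(\psi_s)\left[\frac{1+nu}{1+u}+\frac{n-1}{2}\,\frac{1-u}{1+u}\right]=\frac{n(n+1)}2P(\psi_s),
\end{equation}
as the Hamiltonian constraint requires. At $\vartheta=\vartheta_c$ the electric field supplies all of it.

\subsection{Passage through a black hole}

Take the cloud (\ref{cap}) with $\pi/2<\vartheta_0<\vartheta_c$, that is,
\begin{equation}
s^{-2}\psi_s^{-(n-1)/2}<N_0<N_c . \label{window}
\end{equation}
On its surface $f=u^2-v^2$. During the collapse $u$ passes through zero while $v\ne0$, so $f$ becomes negative. By Sec.~II the exterior is a black hole with two horizons. At the bounce $f=\cos^2\vartheta_0>0$, so the surface has crossed both of them. It then expands through $R_-$ and $R_+$ into another asymptotically flat region of the extended exterior.

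This behavior needs no fine tuning. Take the regular data of this cloud on an early slice, and reset $\tau=0$ there. Perturb $\hat N$, $s$ and $b$ by amounts which are small in the $C^1$ norm as functions of $r^2$, keeping $W'\ge0$. Then Eq.~(\ref{escape}) holds with a common $\lambda$ and $\chi_1$.

Choose $\tau_1$ such that the unperturbed cloud has $\chi>\chi_1$ and $\chi_\tau>0$ everywhere at $\tau=\tau_1$. On the compact set $[0,\tau_1]\times[0,r_0]$, the solution of Eq.~(\ref{ODE}) depends continuously on the data. Small perturbations therefore preserve $B>0$, the sign changes of $f$ on the surface, and the two inequalities at $\tau_1$. The second criterion of Sec.~V\,A gives regularity for $\tau>\tau_1$. The perturbed data with $W'/r>0$ form a non-empty open set.

We conclude that \emph{for every $s$ with $0<|s|<1$ there is an open set of regular spherical data, with specific charge close to $s$, which form a black hole and pass through it. The matter region is smooth and has positive density for all future time.}

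As an example, the Gauss-Bonnet gravity has $\psi_s=(1-s^2)/(\alpha s^2)$. In five dimensions Eq.~(\ref{window}) becomes
\begin{equation}
\frac{\alpha}{1-s^2}<N_0<N_c=\frac{32}{27}\,\frac{\alpha}{1-s^2}.
\end{equation}

\subsection{General profiles: bound on the size}

We now show that a regular bounce is limited by the couplings for any profile. Let $W$ be arbitrary and $|s|\le s_0<1$. We assume $s_c\ne0$, since otherwise the center becomes singular. Suppose that all shells with $r\le r_1$ bounce regularly. Define $\mu$ and $R_1$ by
\begin{equation}
P_\psi(R_1^{-2})=\mu\equiv\sqrt{\frac{2}{1+s_0}} . \label{R1}
\end{equation}

Because $\chi_\tau<0$ before the bounce and $\chi_{\tau\tau}>0$ at it, the bounce time is a smooth function on $[0,r_1]$. In this subsection all quantities are evaluated at the bounce, where $\psi=(1-u^2)/R^2$. We use the parameter $\ell$ with $d\ell=B\,dr$, and put $\eta=e/X$ and $\nu=N_\ell/X>0$. Equations (\ref{constr}), (\ref{ueq}), (\ref{crit}) and (\ref{Err}) give
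\begin{gather}
R_\ell=u,\qquad \eta_\ell=s\nu-\frac{(n-1)u\eta}{R},\qquad
u_\ell=-v_\tau+\frac{(n-1)su\eta}{R}-\frac{\nu}{P_\psi}, \label{curve}\\
v_\tau=\frac{n-1}{2RP_\psi}\left[\eta^2+2P_\psi\,su\eta-q(1-u^2)\right]>0 . \label{accel}
\end{gather}
At the center $u=1$, and $u_\ell<0$ wherever $u=0$. So $R$ increases on an initial interval where $u>0$, and decreases afterwards. It is enough to bound $R$ on that interval.

We first bound the charge by the Brown-York type energy \cite{BY,CD}
\begin{equation}
E=X\int_u^1P_\psi\!\left(\frac{1-x^2}{R^2}\right)dx=\sum_{m=1}^kE_m,\qquad
E_m=mc_mR^{n+1-2m}\int_u^1(1-x^2)^{m-1}dx .
\end{equation}
Using Eqs.~(\ref{curve}) and (\ref{accel}) we obtain
\begin{equation}
E_\ell=N_\ell+\frac{(n-1)e^2}{2RX}-\frac1{2R}\sum_{m=1}^k(n+1-2m)\left[c_mR^{n+1-2m}(1-u^2)^m-2uE_m\right].
\end{equation}
Let $0\le u\le1$. For $m=1$ the square bracket equals $(1-u)E_1$. For $m\ge2$ it is at most $2(1-u)E_m$, because $(1-u^2)^m=\int_u^12mx(1-x^2)^{m-1}dx$. Since $1-u=E_1/X$ and $0\le n+1-2m\le n-1$, we get
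\begin{equation}
E_\ell\ge N_\ell+\frac{n-1}{2RX}\Big(e^2-E_1^2-2E_1\sum_{m\ge2}E_m\Big)\ge N_\ell+\frac{n-1}{2RX}\left(e^2-E^2\right). \label{Eineq}
\end{equation}

Near the center $\psi>0$ by Sec.~IV\,A, so $0<u<1$. Inserting a factor $x\le1$ in the integrand of $E$ gives $E\ge\frac12R^{n+1}P(\psi)=N[1+O(r^2)]>|e|$ there. Suppose that $E-e$ or $E+e$ has a first zero. Up to that point $u\le1$, because $E$ vanishes at $u=1$. Equation (\ref{Eineq}) then shows that the derivative at the zero is at least $(1-s_0)N_\ell>0$, which is impossible. Hence $|e|<E$ and $u<1$ throughout the interval. This is a quasi-local analogue of the mass-charge inequality of GR \cite{GH}.

Now consider the part of the interval with $R\ge R_1$, if there is one. There $1\le P_\psi\le\mu$, so that $|e|<E$ and Eq.~(\ref{accel}) give
\begin{equation}
|\eta|<\mu(1-u),\qquad \eta^2+2\mu s_0u|\eta|>1-u^2 . \label{two}
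\end{equation}
Substituting the first inequality into the second yields $\mu^2(1-u+2s_0u)>1+u$, which is $u<1/3$. Put $z=u+|\eta|$. Since $\mu s_0\le1$, Eq.~(\ref{two}) also implies $1<z<\mu$. In particular $|\eta|>2/3$. From Eq.~(\ref{curve}),
\begin{equation}
z_\ell<-(1-s_0)\frac{(n-1)u|\eta|}{R}-\left(\frac1\mu-s_0\right)\nu<-\frac23(1-s_0)(n-1)\frac{R_\ell}{R}.
\end{equation}
The total decrease of $z$ is less than $\mu-1<(1-s_0)/2$. Therefore $\ln(R/R_1)<3/[4(n-1)]\le3/8<\ln(3/2)$.

In summary, \emph{if $|s|\le s_0<1$ and the center and all shells with $r\le r_1$ bounce regularly, then all their bounce radii satisfy}
\begin{equation}
R<\tfrac32R_1, \label{size}
\end{equation}
\emph{whatever the profiles of density, charge and energy.} If some shell has a larger turning radius, then it or a shell inside it either meets a crossing or fails to bounce.

In the Gauss-Bonnet gravity the clouds (\ref{window}) with $|s|=s_0$ reach the bounce radius $L$, and $R_1/L\to4$ as $s_0\to1$. The bound is thus optimal within a factor of six in this limit.

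\subsection{General profiles: bound on the charge}

For $W=1$ there is also a bound which can be read off directly from the data. Let $s(r)$ be arbitrary, and suppose that all shells with $r\le r_1$ bounce regularly. If $k\geq3$, assume also that $\psi\ge0$ at the bounces. This is not needed in the Gauss-Bonnet case, where $P_\psi$ is increasing on the whole branch.

The condition $K<0$ reads $N'<P_\psi w'$. Hence $w$ increases from zero, and $u=1-w/X<1$. At the bounce
\begin{equation}
\psi=(1-u^2)\left(\frac{1-u}{w}\right)^{2/(n-1)}\le\Psi(w)\equiv\frac{n^2-1}{n^2}\left(\frac{n+1}{nw}\right)^{2/(n-1)},
\end{equation}
where the maximum is taken at $u=-1/n$. Since $(e^2)'=2wN'$, we find
\begin{equation}
e^2<2\int_0^wxP_\psi(\Psi(x))\,dx=w^2\sum_{m=1}^k\frac{m(n-1)}{n-m}\,c_m\Psi(w)^{m-1}\le w^2p\big(4\Psi(w)\big).
\end{equation}
In the last step we used $m(n-1)/(n-m)\le2m\le4^{m-1}$ for $2\le m\le k$. On a shell with $|s|<1$, this means $4\Psi(w)>\psi_s=\Psi(s^2N_c)$.

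Therefore, \emph{under these assumptions, every weakly charged shell with $r\le r_1$ satisfies}
\begin{equation}
|e|<2^{n-1}|s|\,N_c(s),\qquad s=s(r). \label{charge}
\end{equation}
A non-uniform profile can raise the critical charge $|s|N_c$ by at most the factor $2^{n-1}$.

\section{Summary and discussion}

We have shown that higher curvature terms change the collapse of weakly charged dust qualitatively. In the Einstein gravity the shells near the center always cross. With any Lovelock couplings satisfying Eq.~(\ref{couplings}), the Coulomb repulsion stops a charged center at finite density, and the shells near it bounce without crossing.

Ori's mechanism survives in the outer parts of large clouds. For marginally bound clouds of uniform specific charge it sets in exactly at the mass $N_c$. Lighter clouds can be regular for all time, and those in the range (\ref{window}) can pass through a black hole. This answers the existence question raised in Ref.~\cite{OSJ}. For general profiles the limits are given by Eqs.~(\ref{size}) and (\ref{charge}), whose constants we do not claim to be sharp.

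When the couplings tend to zero, so do $N_c$ and $R_1$, and the Einstein result is recovered. On the other hand, for fixed couplings and $|s|\to1$ we have $\psi_s\to0$ and $N_c\to\infty$. The relative size of the higher order terms in $P$ never exceeds $s^{-2}-1$ in the clouds (\ref{cap}). A small correction to GR is thus enough to let a very massive, nearly extremal cloud bounce regularly.

Our regularity statements concern the matter. The extended exterior still has its usual singularity behind the inner horizon, although no dust reaches it. The inner horizon is also a Cauchy horizon, and such horizons are unstable in GR when radiation is present \cite{PI}. The stability proved in Sec.~V\,E holds within spherically symmetric charged dust. Non-spherical perturbations, negative couplings and higher derivative corrections to the Maxwell sector remain to be studied.

\appendix

\section{Junction to the exterior}

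Let the surface be $r=r_1$, and take the exterior (\ref{ext}) with $F=F(r_1)$ and $e=e(r_1)$. In the exterior consider the radial curve with
\begin{equation}
R_\tau=v,\qquad fT_\tau=u=W-w/X .
\end{equation}
It is the world line of a charged test particle, so it continues smoothly through the horizons of the extended metric. Since $u^2-v^2=f$, the parameter $\tau$ is its proper time. The induced metric is therefore $-d\tau^2+R^2d\Omega_n^2$ on both sides.

Let $\xi$ be the unit normal with $\xi^T=v/f$ and $\xi^R=u$, and keep the side of the exterior into which it points. The angular components of the extrinsic curvature are $u/R$ on both sides. The remaining component is the acceleration $a$ of the curve along $\xi$. In the $(T,R)$ plane the Hessian of $R$ is proportional to the metric, which gives $u_\tau=av$. Hence $a=u_R$, and this equals the interior value $A'/(AB)$. Both fundamental forms are continuous, so there is no surface layer.

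\section{Reconstruction of the spacetime from the shell equations}

Let $(R,B,\beta)$ solve Eq.~(\ref{ODE}), with the constraints satisfied at $\tau=0$. The quantities $v^2-V$ and $vB_\tau-v_\tau B-K$ are constant along each shell, so they vanish for all $\tau$.

Differentiating Eq.~(\ref{Peq}) at fixed $R$ gives $P_\psi\,\partial_r\psi=2uN'/R^{n+1}$, and therefore
\begin{equation}
\partial_rV\big|_R=2uK . \label{Vr}
\end{equation}
Put $C=R_r+\beta v-uB$. Equations (\ref{ODE}) and (\ref{Vr}) give
\begin{align}
C_\tau&=v_r+\beta v_\tau-uB_\tau,\\
C_{\tau\tau}&=\tfrac12V_{RR}\,C+u_R\left(K+v_\tau B-vB_\tau\right)=\tfrac12V_{RR}\,C .
\end{align}
Since $C=C_\tau=0$ initially, Eq.~(\ref{constr}) holds for all $\tau$.

A one-form in two dimensions has a local integrating factor, so we can write $d\tau-\beta\,dr=A\,dt$. The derivative at fixed $t$ is $\partial_r+\beta\partial_\tau$, and $A'/A=\beta_\tau=u_RB$. Defining $\varepsilon$ and $\sigma$ by Eq.~(\ref{matter}), we see that the Maxwell equations and the equations of motion of the dust hold. The relation $C=0$ says that $R'=uB$, and $C_\tau=0$ is Eq.~(\ref{Etr}). Equations (\ref{Veq}) and (\ref{Keq}) give Eqs.~(\ref{Err}) and (\ref{Ett}). None of these steps divides by $u$ or $v$.

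The angular field equation follows from the Bianchi identity wherever $dR\ne0$. The zeros of $v$ on each shell are isolated, so it holds everywhere by continuity.

\end{document}
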